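\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Bi}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Av}{Av}

\title{Inert drift system in an infinite Brownian gas: Steady state, terminal velocity and the Einstein relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a massive (inert) ball that falls under gravity through a viscous fluid in $\R^d$, $d\ge3$, and exchanges momentum with an infinite Poisson gas of Brownian particles in proportion to collision local time. The fluid may act on the ball with noise of any strength, or with none. For all values of the parameters, we show that the system seen from the ball has a stationary distribution equivalent to the Gaussian--Poisson measure, that it converges to this distribution in total variation from every absolutely continuous initial law, and that the ball has a deterministic terminal velocity. When the fluid and the gas have the same temperature, this velocity is nonzero for every nonzero force and obeys the Einstein relation. The main tool is a second moment estimate for the gas conditioned on the history of the ball, which takes the place of a renewal structure.
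\end{abstract}

\tableofcontents

\section{Introduction and summary of results}

We consider an inert body sinking through a viscous fluid in which infinitely many Brownian particles are suspended. The body is a ball of unit radius and unit mass in $\R^d$, $d\ge 3$. The particles do not interact with each other. They are reflected at the surface of the body, and the body recoils according to the local time of the collisions. Writing $S_t$ and $V_t$ for the center and the velocity of the body, and $X^i_t$ for the particles, the equations are
\begin{equation}\label{eq:system}
\begin{cases}
dX^i_t=dB^i_t+\n(X^i_t-S_t)\,dL^i_t,\qquad i\ge1,\\
dV_t=(g-\gamma V_t)\,dt+\sigma\,dW_t-\sum_i\n(X^i_t-S_t)\,dL^i_t,\\
dS_t=V_t\,dt,\qquad S_0=0 .
\end{cases}
\end{equation}
Here $g\in\R^d$ is the gravitational force, $\gamma>0$ is the viscosity, $\sigma\ge0$, and $\n(z)=z/|z|$. The processes $W,B^1,B^2,\dots$ are independent standard Brownian motions. The local time $L^i$ is continuous and non-decreasing, keeps $|X^i-S|\ge1$, and increases only when $|X^i-S|=1$. The gas has density $\rho>0$. Two values of $\sigma$ are of particular interest. If $\sigma=0$, randomness reaches the body only through collisions, which is the defining feature of an inert drift system. If $\sigma^2=\gamma$, the fluid and the gas have the same temperature.

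Inert drift systems go back to Knight \cite{knight}, who was motivated by Einstein's work on suspensions \cite{einstein} and considered one Brownian particle on the line. Gravity was added in \cite{grav}, and diffusions with inert drift in bounded domains were studied in \cite{bass}. The latter two models have stationary distributions of product form. Banerjee and Brown \cite{BB} added viscosity, which destroys the product form. Their system is the one-dimensional, one-particle version of \eqref{eq:system} with $\sigma=0$. Using a renewal structure, they constructed the steady state, proved exponential ergodicity and computed the terminal velocity. Banerjee, Budhiraja and Estevez \cite{atlas} proved exponential ergodicity for $N$ particles on the line without viscosity, and proposed the ergodic theory of systems with infinitely many particles as the next step. A mean field limit over finite times was obtained in \cite{barnes}.

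In this article we treat an infinite gas, with gravity and viscosity, in every dimension $d\ge3$. We show that there is exactly one steady state which is absolutely continuous with respect to the Gaussian--Poisson measure, and that it attracts in total variation (Theorem \ref{thm:steady}). The body therefore has a terminal velocity (Theorem \ref{thm:lln}). No parameter is assumed to be small or large. For $\sigma^2=\gamma$ we also prove Einstein's relation between the terminal velocity under a weak force and the diffusivity under no force (Theorem \ref{thm:einstein}).

The tools used for finitely many particles are not available here. Distant particles remember their initial positions, so there is neither a renewal point nor a small set. No formula for the steady state is at hand unless $g=0$ and $\sigma^2=\gamma$. Nor can one rely on the body outrunning the particles it has disturbed. For $g=\sigma=0$, for instance, its mean velocity is zero although the system is out of equilibrium.

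Similar difficulties arise for other driven tracers. Lebowitz and Rost \cite{LR} proved a weak form of the Einstein relation, in which the force vanishes as the observation time grows. The form involving a fixed force is known for environments with a spectral gap \cite{KO} and for reversible diffusions in static media \cite{GMP}. Loulakis \cite{loulakis} obtained it for a tagged particle in symmetric exclusion in $d\ge3$, working with limit points of time-averaged laws. For a walker which does not act back on a Poisson gas of random walks, the law of large numbers has been proved at high density under a drift condition \cite{blondel}, and at every density for $d\ge5$ \cite{BV}.

The new ingredient in our proof is Theorem \ref{thm:decouple}. It says that after a free flight of long but fixed duration, the entire gas is close in total variation to a Poisson process independent of the past trajectory of the body. To prove it we reveal only the particles which have touched the body. Given this information the particles are independent, and comparing two applications of It\^o's formula bounds their conditional intensity in $L^2$. A collision displaces a particle but neither creates nor destroys one, so a collision of age $t$ contributes $t^{-(d+2)/4}$ to this bound. That is integrable exactly when $d\ge3$.

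Several ideas are borrowed. Seeking an absolutely continuous invariant measure for the environment is Kozlov's method \cite{kozlov}. That an exploration which reveals little is forgotten after a small perturbation is the theme of \cite{SS}. Lemma \ref{lem:poisson} uses Bargmann's formula for the Fock norm \cite{bargmann}; related estimates appear in \cite{HNW}. Section \ref{sec:steady} adapts the lower function technique of \cite{LY}. Section \ref{sec:response} follows the entropy approach of \cite{loulakis} and uses a truncation in the degree as in \cite{SVY}.

The article is organized as follows. The results are stated in Subsections \ref{sec:main1} and \ref{sec:main2}. In Section \ref{sec:exist} we construct the process and collect a priori bounds. Section \ref{sec:decouple} proves the decoupling estimate, and Section \ref{sec:minor} turns it into a lower bound on the law of the process. Section \ref{sec:steady} deals with the steady state and the law of large numbers, and Section \ref{sec:response} with the Einstein relation. Appendix \ref{sec:app} justifies the entropy computations.

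\subsection{Notation}

Let $\Ball_r$ be the closed ball of radius $r$ about the origin, $G=\R^d\setminus\Ball_1$ and $G_R=G\cap\Ball_R$. We write $dA$ for surface measure, $p_t$ for the Brownian heat kernel, and $\|\cdot\|_2$ for the norm of $L^2(\R^d)$. Set
\[
\xi_t=\sum_i\delta_{X^i_t},\qquad \eta_t=\sum_i\delta_{X^i_t-S_t},\qquad Y_t=(V_t,\eta_t).
\]
A state is a pair $(v,\eta)$, where $\eta$ is a configuration in $\overline G$ such that $\eta(\Ball_r)$ grows at most polynomially. Let $\Pi$ and $\Pi_0$ be the Poisson laws of intensity $\rho$ on $G$ and on $\R^d$. The reference measure is
\[
\nu=\mathcal N(0,\tfrac12 I)\otimes\Pi ,
\]
and $\nu[\cdot]$ denotes integration with respect to it. The law of $Y_t$ is $\mu_t$, its density with respect to $\nu$ is $f_t$, and $H(\mu_t|\nu)=\nu[f_t\log f_t]$. A probability density is called \emph{local} if it is bounded and depends only on $v$ and the restriction of $\eta$ to some $G_R$. Local densities are dense, in $L^1(\nu)$, among all densities.

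We use \cite{LP} for Poisson processes, in particular for the chaos expansion, the Poincar\'e inequality and the Mecke formula
\[
\nu\Big[\sum_{z\in\eta}\Phi(z,v,\eta-\delta_z)\Big]=\rho\int_G\nu[\Phi(z,v,\eta)]\,dz ,
\]
together with its version for $n$-tuples of points. Let $D_z\phi(v,\eta)=\phi(v,\eta+\delta_z)-\phi(v,\eta)$, and let $\nabla_i$ be the gradient in the position of the $i$th particle. Define
\[
\En_1(\phi)=\frac12\nu\Big[\sum_i|\nabla_i\phi|^2\Big]=\frac\rho2\int_G\nu\big[|\nabla_zD_z\phi|^2\big]dz,\qquad
\En(\phi)=\En_1(\phi)+\frac\gamma2\nu\big[|\nabla_v\phi|^2\big],
\]
with derivatives taken in the weak sense. For a nonnegative function $b$ of time, let
\[
\Av b=\limsup_{T\to\infty}\frac1T\int_0^Tb(t)\,dt .
\]
Constants $C,c$ may change from line to line. Unless we say otherwise they depend only on $d,\rho,\gamma,\sigma,g$, and in particular not on the initial law.

\subsection{System properties}

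We call $w^i=X^i_0+B^i$ the \emph{free path} of particle $i$, and say that the particle \emph{touches} at time $t$ if $|X^i_t-S_t|=1$. The equation for the velocity can be written as
\begin{equation}\label{eq:momentum}
V_t=V_0+gt-\gamma S_t+\sigma W_t-\sum_i(X^i_t-w^i_t).
\end{equation}
Pathwise uniqueness (Lemma \ref{lem:construct}) has the following consequence, which we use repeatedly.

\begin{itemize}
\item[(P)] Deleting a particle at some time does not change the motion of the body, or of the other particles, before the next touch of that particle.
\end{itemize}

The range of a deterministic $C^1$ path $S$ on $[0,t]$ is covered by $1+\int_0^t|\dot S|$ unit balls. Therefore, for a Brownian motion $B$ and $t\le1$,
\begin{equation}\label{eq:sausage}
\int_{\R^d}\prob\big(z+B_u-S_u\in\Ball_1\text{ for some }u\le t\big)\,dz\le C\Big(1+\int_0^t|\dot S_u|\,du\Big).
\end{equation}

\subsection{Main results: Steady state and terminal velocity}\label{sec:main1}

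Throughout, $d\ge3$, $\rho>0$, $\gamma>0$, $\sigma\ge0$ and $g\in\R^d$ are arbitrary. We show in Section \ref{sec:exist} that \eqref{eq:system} has a unique global solution from $\nu$-almost every state.

\begin{theorem}\label{thm:steady}
The process $Y$ has a stationary distribution $\pi$ which is equivalent to $\nu$. For every initial law $\mu_0\ll\nu$,
\[
\|\mu_t-\pi\|_{TV}\longrightarrow0\qquad\text{as }t\to\infty .
\]
In particular, $\pi$ is the only stationary distribution absolutely continuous with respect to $\nu$.
\end{theorem}

Some restriction in the uniqueness statement is necessary, since each density $\rho$ has its own steady state. The theorem concerns the whole infinite configuration, and not only its part in a bounded window.

\begin{theorem}\label{thm:lln}
The velocity has a finite second moment under $\pi$. Let $\bar v(g)$ be its mean. For $\nu$-almost every initial state,
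\[
\lim_{t\to\infty}\frac{S_t}{t}=\bar v(g)\qquad\text{almost surely.}
\]
The vector $\bar v(g)$ is a scalar multiple of $g$. There is a constant $C_0$, depending only on $d$ and $\rho$, such that $g\cdot\bar v(g)>0$ whenever $|g|>C_0(1+\gamma+\sigma^2)$.
\end{theorem}

\subsection{Main results: The Einstein relation}\label{sec:main2}

\begin{theorem}\label{thm:einstein}
Suppose that $\sigma^2=\gamma$. Then $g\cdot\bar v(g)>0$ for every $g\ne0$. For the system with $g=0$ started from $\nu$, the limit
\[
\mathsf D=\lim_{t\to\infty}\frac{\E|S_t|^2}{2dt}
\]
exists and satisfies $0<\mathsf D<1/(2\gamma)$. Moreover,
\[
\bar v(g)=2\mathsf D\,g+o(|g|)\qquad\text{as }g\to0 .
\]
\end{theorem}

The temperature in our units is $1/2$, so the last formula says that mobility equals diffusivity divided by temperature. Without the gas the diffusivity would be $1/(2\gamma)$.

\begin{remark}
The value of the radius plays no role in the proofs, so by Brownian scaling the results hold for any radius and mass. We do not obtain a rate of convergence or a central limit theorem, and the cases $d=2$ and $\gamma=0$ are not covered. When $\sigma^2\ne\gamma$ we do not know whether $\bar v(g)\neq0$ for small $g\ne0$.
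\end{remark}

\section{Existence and uniqueness of the process}\label{sec:exist}

For a continuous path $y$ with $y_0\in\overline G$, the Skorohod problem $Z=y+\int\n(Z)\,dL$ in $\overline G$ has a unique solution. The path $Z$ depends continuously on $y$ in the locally uniform topology, and $L_T$ is bounded on compact sets of inputs \cite[Theorems 4.1 and 4.2]{saisho}.

\begin{lemma}\label{lem:construct}
From every state, \eqref{eq:system} has a pathwise unique solution up to a maximal time. If this time is finite, $S$ is unbounded before it. The solution is an adapted function of $V_0$, $W$ and the free paths. It is global if there are finitely many particles.
\end{lemma}

\begin{proof}
Given $S$, the process $Z^i=X^i-S$ solves the Skorohod problem with input $w^i-S$. If $|z|=1\le|z'|$, then $2(z-z')\cdot z\le|z-z'|^2$. So the solutions corresponding to one free path and two velocity paths $V,V'$ satisfy
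\[
d|Z-Z'|^2\le2|Z-Z'|\,|V-V'|\,dt+|Z-Z'|^2(dL+dL'),
\]
whence $|Z_t-Z'_t|\le e^{(L_t+L_t')/2}\int_0^t|V-V'|$. With finitely many particles, \eqref{eq:momentum} is thus a fixed point equation for $V$ which is a contraction over short times. Since $X^i-w^i$ is constant between touches, $|X^i_t-w^i_t|\le1+\sup_{u\le t}(|S_u|+|w^i_u|)$. Gronwall's lemma then gives global existence.

In general, until $S$ leaves $\Ball_r$, only particles whose free paths enter $\Ball_{r+1}$ can touch. Almost surely there are finitely many of these in any bounded time interval. Now let $r\to\infty$.
\end{proof}

By uniqueness, $Y$ is a Markov process. We write $P^t$ for its transition kernel, killed at the maximal time. The next result is proved in Appendix \ref{sec:app}.

\begin{theorem}\label{thm:entropy}
Let $f_0$ be a local density. The solution is global, and for every $T>0$,
\begin{equation}\label{eq:entropy}
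H(\mu_T|\nu)+\int_0^T\Big(4\En_1(\sqrt{f_t})+2\gamma\,\E|V_t|^2\Big)dt\le H(\mu_0|\nu)+2g\cdot\E S_T+(\gamma+\sigma^2)dT ,
\end{equation}
with both sides finite. If $\sigma^2=\gamma$ and $\mu_0=\nu$, then also
\begin{equation}\label{eq:entropy2}
H(\mu_T|\nu)+4\int_0^T\En(\sqrt{f_t})\,dt\le2g\cdot\E S_T .
\end{equation}
\end{theorem}

Taking $f_0=1$ shows that $\nu P^t\ll\nu$, so $P^t$ acts on densities in $L^1(\nu)$. Since $2g\cdot v\le\gamma|v|^2+|g|^2/\gamma$, for every local $f_0$ we have
\begin{equation}\label{eq:b}
\Av b\le C,\qquad\text{where } b(t)=1+\En_1(\sqrt{f_t})+\E|V_t|^2 .
\end{equation}

\begin{lemma}\label{lem:sobolev}
Let $\phi\in L^2(\nu)$ and $\En_1(\phi)<\infty$. For $1\le r\le2$, with $C$ depending only on $d$ and $\rho$,
\[
\nu\Big[\|D_\cdot\phi\|^2_{L^{2d/(d-2)}(G)}+\int_G\frac{(D_z\phi)^2}{|z|^2}\,dz+\int_{|z|=r}(D_z\phi)^2\,dA\Big]\le C\,\En_1(\phi).
\]
\end{lemma}

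\begin{proof}
For $d\ge3$, a function on $G$ with gradient in $L^2$ is a constant plus a function $u$ for which the three quantities in the bracket are at most $C\int_G|\nabla u|^2$. These are the Sobolev, Hardy and trace inequalities; see \cite[Section II.6]{galdi}. So $D_z\phi=c(v,\eta)+u(z;v,\eta)$, and we must show that $c=0$.

Let $\Theta$ be bounded and depend only on $v$ and the particles in $\Ball_{R_0}$, and let $A=G_R\setminus G_{R_0}$. The Mecke formula gives
\[
\nu\Big[\frac{\Theta}{|A|}\int_AD_z\phi\,dz\Big]=\nu\Big[\Theta\,\phi\Big(\frac{\eta(A)}{\rho|A|}-1\Big)\Big]\longrightarrow0\qquad\text{as }R\to\infty .
\]
The average of $u$ over $A$ tends to zero in $L^2(\nu)$. Thus $c$ is integrable and $\nu[\Theta c]=0$ for all such $\Theta$.
\end{proof}

We will apply the lemma together with the Mecke formula and the inequality
\begin{equation}\label{eq:add}
f(v,\eta+\delta_z)\le2f(v,\eta)+2(D_z\sqrt f)^2 .
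\end{equation}
For $r\ge1$ and $0<\delta\le1$ this gives
\begin{equation}\label{eq:counts}
\E\,\eta_t(\Ball_r)\le Cr^d\,b(t),\qquad \E\,\eta_t(\Ball_{1+\delta})\le C\delta\big(1+\En_1(\sqrt{f_t})\big).
\end{equation}
The local time $L^i$ is the limit of $(2\delta)^{-1}$ times the time spent by $X^i-S$ in $\Ball_{1+\delta}$. Hence, by Fatou's lemma,
\begin{equation}\label{eq:localtime}
\E\sum_i(L^i_{t'}-L^i_t)\le C\int_t^{t'}\big(1+\En_1(\sqrt{f_u})\big)du ,
\end{equation}
where $C$ depends only on $d$ and $\rho$.

\section{Decoupling the gas from the body}\label{sec:decouple}

Let $\xi^s_T$ be the configuration obtained from $\xi_T$ by letting the particles move freely for time $s$, ignoring the body. Let $\Delta_s(T)$ be the total variation distance between the law of $\big((S_t)_{t\le T},\,\xi^s_T\big)$ and the product of the law of $(S_t)_{t\le T}$ with $\Pi_0$. This section is devoted to the following estimate.

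\begin{theorem}\label{thm:decouple}
For every local density $f_0$ and every $s\ge1$, we have $\Av\Delta_s\le Cs^{-1/20}$.
\end{theorem}

Fix $s$, $T$, and $R$ such that $f_0$ depends only on $v$ and the particles in $G_R$. Divide $(0,T]$ into \emph{steps}, counted backwards from $T$:
\[
t_k=(T-k)^+,\qquad J_k=(t_{k+1},t_k],\qquad r_k=(s+k)^{3/5},\qquad 0\le k<T .
\]
Let $\zeta$ be the first time at which the distance traveled by the body within some step $J_k$ reaches $r_k$, with $\zeta=\infty$ if this does not happen. Then $\prob(\zeta\le T)\le\sum_kr_k^{-2}\int_{J_k}b$. We will average such bounds over $T$ by means of
\begin{equation}\label{eq:average}
\Av\Big(T\mapsto\sum_kc_k\int_{J_k}b\Big)\le C\sum_kc_k,\qquad
\Av\Big(T\mapsto\sum_{k:\,t_{k+1}>0}c_k\,b(t_{k+1})\Big)\le C\sum_kc_k .
\end{equation}
These hold for any $c_k\ge0$, by \eqref{eq:b} and Fubini's theorem. In particular,
\begin{equation}\label{eq:zeta}
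\Av\prob(\zeta\le T)\le Cs^{-1/5}.
\end{equation}
For the rest of the section \emph{we remove the body at time $\zeta$}, so that afterwards there are no touches and all particles move freely. This changes nothing on $\{\zeta>T\}$. It confines the body to a deterministic ball, so the number of particles that touch has finite moments.

\subsection{The conditional law of the gas}

Call a particle \emph{recorded} if it starts in $\Ball_R$ or touches during $(0,T]$. The \emph{release time} $\tau_j$ of a recorded particle $j$ is the right endpoint of the step containing its last touch, or $0$ if it never touches. Let $\F$ be generated by $V_0$, $W$ and the unordered collection of pairs $(\tau_j,w^j|_{[0,\tau_j]})$ of recorded particles. By (P), the time $\zeta$, the path of the body and all local times are $\F$-measurable.

Let $\theta_j$ be the probability, given $\F$, that an independent Brownian motion started at $X^j_{\tau_j}$ at time $\tau_j$ avoids the body during $(\tau_j,T]$. Let $N_k$ be the number of particles that touch during $J_k$.

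\begin{lemma}\label{lem:conditional}
Given $\F$, the following are independent:
\begin{enumerate}
\item[(a)] the free paths of the unrecorded particles, which form a Poisson process of Brownian paths restricted to those that start outside $\Ball_R$ and avoid the body;
\item[(b)] for each recorded $j$, its path after $\tau_j$, which is a Brownian motion conditioned to avoid the body during $(\tau_j,T]$.
\end{enumerate}
Moreover,
\begin{equation}\label{eq:theta}
\E\sum_{j:\,\tau_j=t_k}\theta_j^{-1}\le\E N_k\quad(0\le k<T),\qquad \E\sum_{j:\,\tau_j=0}\theta_j^{-1}\le\E\,\eta_0(\Ball_R).
\end{equation}
\end{lemma}

\begin{proof}
Since $f_0(Y_0)$ is $\F$-measurable, for the first assertion we may take $f_0=1$. Fix free paths $w^1,\dots,w^n$ and times $\tau_1,\dots,\tau_n$ among the $t_k$ and $0$. Consider the \emph{reduced system}, which has only these particles and in which particle $j$ is deleted at time $\tau_j$. It is determined by $V_0$, $W$ and the paths $w^j|_{[0,\tau_j]}$. By (P), these are exactly the recorded particles, with these release times, if and only if:
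\begin{enumerate}
\item[(i)] in the reduced system each $j$ touches during the step ending at $\tau_j$, or else $\tau_j=0$ and $j$ starts in $\Ball_R$;
\item[(ii)] for each $j$, the path $X^j_{\tau_j}+w^j_t-w^j_{\tau_j}$ avoids the body of the reduced system for $t\in(\tau_j,T]$;
\item[(iii)] every other free path starts outside $\Ball_R$ and avoids that body.
\end{enumerate}
Sum over $n$-tuples of distinct free paths and apply the Mecke formula. The other paths become an independent copy of the Poisson process of free paths, and the increments of the $w^j$ after $\tau_j$ are independent Brownian motions. Condition (i) involves only the data generating $\F$. Given these data, (ii) and (iii) constrain the independent objects separately. This proves the first assertion.

For \eqref{eq:theta}, condition on the initial state, fix a particle $i$, and delete it at time $t_k$. The resulting path of the body is independent of the increments of $B^i$ after $t_k$. Let $\theta$ be the probability, given everything except these increments, that the continued path of $i$ avoids this body during $(t_k,T]$. The event $\{\tau_i=t_k\}$ is the intersection of the avoidance event with the event that $i$ touches during $J_k$, and on it $\theta_i=\theta$. Hence
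\[
\E[\theta_i^{-1};\tau_i=t_k]\le\prob(i\text{ touches during }J_k).
\]
Sum over $i$. The case $\tau_i=0$ is the same.
\end{proof}

Let $q_j$ be the conditional law of $X^j_T$, and let $m=\E[\xi_T\mid\F]$. Given $\F$, the configuration $\xi^s_T$ is the sum of a Poisson process and of finitely many independent points with densities $p_s*q_j$. The Poisson part has intensity $\rho-w$, where $0\le w\le\rho$ and $w$ is integrable. Set
\[
a_1=\rho^{-1}\sum_j\|p_s*q_j\|_2^2,\qquad a_2=\rho^{-1}\|p_s*m-\rho\|_2^2=\rho^{-1}\Big\|\sum_jp_s*q_j-w\Big\|_2^2 .
\]

\begin{lemma}\label{lem:poisson}
The total variation distance between $\Pi_0$ and the law of $\xi^s_T$ given $\F$ is at most $C(\sqrt{a_1}+\sqrt{a_2})$.
\end{lemma}

\begin{proof}
We may assume $a_1,a_2\le1/2$. For $h\in C_c(\R^d)$ with $-1<h\le0$, let $e_h(\xi)=e^{-\rho\int h}\prod_{y\in\xi}(1+h(y))$. Then $\Pi_0[e_he_{h'}]=e^{\rho\langle h,h'\rangle}$, and
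\[
\E[e_h(\xi^s_T)\mid\F]=e^{-\langle w,h\rangle}\prod_j\big(1+\langle p_s*q_j,h\rangle\big)=\Phi(x),\qquad \Phi(x)=e^{-\beta\cdot x}\prod_j(1+\alpha_j\cdot x).
\]
Here $x$ is the vector of coordinates of $\sqrt\rho\,h$ along an orthonormal basis of the span of $w$ and the $p_s*q_j$. The real vectors $\alpha_j,\beta$ satisfy $\sum|\alpha_j|^2=a_1$ and $|\sum\alpha_j-\beta|^2=a_2$.

Expand $\Phi(x)=\sum_\ell c_\ell x^\ell$ over multi-indices. Then $\sum c_\ell^2\,\ell!=\E|\Phi(Z)|^2$, where $Z$ is a standard complex Gaussian vector. Let $Q=\sum\alpha_j\alpha_j^{\mathsf T}$, whose trace is $a_1$. Since $|1+x|^2\le\exp(2\operatorname{Re}x+|x|^2)$,
\[
\E|\Phi(Z)|^2\le\E\exp\Big(2\operatorname{Re}\big(\textstyle\sum\alpha_j-\beta\big)\cdot Z+Z^*QZ\Big)\le\frac{e^{a_2/(1-a_1)}}{1-a_1}\le1+C(a_1+a_2).
\]
By the chaos expansion there is $F\in L^2(\Pi_0)$ with $\Pi_0[Fe_h]=\Phi(x)$ for all $h$ and $\Pi_0[F^2]=\sum c_\ell^2\,\ell!$. The functions $e_h$ determine finite signed measures, so $F$ is the conditional density of $\xi^s_T$. Finally, $\Pi_0[|F-1|]^2\le\Pi_0[F^2]-1$.
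\end{proof}

\subsection{Bounds on the conditional intensity}

\begin{lemma}\label{lem:a1}
$\Av\E a_1\le Cs^{-1/10}$.
\end{lemma}

\begin{proof}
We first bound $\E N_k$. Let $h(z;v,\eta)$ be the probability that an independent Brownian motion started at $z$ meets the body of the system started from $(v,\eta)$, within unit time and before the body has traveled a distance $r_k$. By (P) and the Markov property at $t=t_{k+1}$,
\[
\E N_k\le\E\sum_{z\in\eta_t}h(z;V_t,\eta_t-\delta_z)=\rho\,\nu\Big[\int_Gh(z;v,\eta)\,f_t(v,\eta+\delta_z)\,dz\Big].
\]
By \eqref{eq:sausage}, $\int h\,dz$ is at most $Cr_k$, and also at most $C$ times one plus the expected distance traveled in unit time. As $h\le1$, we get $\|h\|_{L^{d/2}}\le Cr_k^{2/d}$. Now \eqref{eq:add}, H\"older's inequality and Lemma \ref{lem:sobolev} give
\[
\E N_k\le C\int_{J_k}b+Cr_k^{2/d}\,b(t_{k+1})\qquad\text{if }t_{k+1}>0 .
\]
For the one step with $t_{k+1}=0$ we use $\E N_k\le C\|f_0\|_\infty r_k$.

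By Lemma \ref{lem:conditional}(b), $p_s*q_j\le\theta_j^{-1}p_{s+T-\tau_j}(\cdot-X^j_{\tau_j})$. Since $p_s*q_j$ is a probability density, $\|p_s*q_j\|_2^2\le C\theta_j^{-1}(s+T-\tau_j)^{-d/2}$. Hence, by \eqref{eq:theta},
\[
\E a_1\le C\sum_k(s+k)^{-d/2}\,\E N_k+C(s+T)^{-d/2}\,\E\,\eta_0(\Ball_R).
\]
The last term, and the step with $t_{k+1}=0$, contribute $o(1)$ as $T\to\infty$. For the other steps use \eqref{eq:average} and $(s+k)^{-d/2}r_k^{2/d}\le(s+k)^{-11/10}$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:a2}
$\Av\E\sqrt{a_2}\le Cs^{-1/20}$.
\end{lemma}

\begin{proof}
For $y\in\R^d$ let $\phi_t(x)=p_{s+T-t}(x-y)$, which solves the backward heat equation. Write $\n^i_t=\n(X^i_t-S_t)$. Let $m_0$ be the measure equal to $\xi_0$ on $\Ball_R$ and to $\rho\,dx$ elsewhere. Define
\[
\Gamma(y)=\sum_i\int_0^T\n^i_t\cdot\nabla\phi_t(X^i_t)\,dL^i_t,\qquad
M(y)=\langle\xi_T,\phi_T\rangle-\langle m_0,\phi_0\rangle-\Gamma(y).
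\]
By It\^o's formula, $M=\langle\xi_0-m_0,\phi_0\rangle+\sum_i\int_0^T\nabla\phi_t(X^i_t)\cdot dB^i_t$. Given the particles in $\Ball_R$, the rest of $\xi_0$ is Poisson. So
\[
\E M^2\le\E\langle m_0,\phi_0^2\rangle+\E\sum_i\int_0^T|\nabla\phi_t(X^i_t)|^2dt .
\]
It\^o's formula for $\phi_t^2$ identifies the right side, and gives
\begin{equation}\label{eq:M2}
\E M^2\le\E\langle\xi_T,\phi_T^2\rangle-\E\sum_i\int_0^T\n^i_t\cdot\nabla(\phi_t^2)(X^i_t)\,dL^i_t .
\end{equation}
All terms are finite by the Gaussian decay of $\phi_t$, the bound on the number of particles that touch, and \eqref{eq:localtime}.

On the other hand, $M-\langle\xi_T,\phi_T\rangle$ is $\F$-measurable. By Lemma \ref{lem:conditional},
\[
\operatorname{Var}(M\mid\F)=\langle m,\phi_T^2\rangle-\sum_j\langle q_j,\phi_T\rangle^2 .
\]
Take expectations and subtract from \eqref{eq:M2}. The terms involving $\phi_T^2$ cancel, leaving
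\[
\E\big(\E[M\mid\F]\big)^2\le\E\sum_j(p_s*q_j)(y)^2-\E\sum_i\int_0^T\n^i_t\cdot\nabla(\phi_t^2)(X^i_t)\,dL^i_t .
\]
Now integrate over $y$. The integral $\int\phi_t(x)^2dy$ does not depend on $x$, so the collision term vanishes. Since $\E[M\mid\F]=p_s*m-p_{s+T}*m_0-\Gamma$, we obtain
\begin{equation}\label{eq:key}
\E\,\|p_s*m-p_{s+T}*m_0-\Gamma\|_2^2\le\rho\,\E a_1 .
\end{equation}
The signed measure $m_0-\rho\,dx$ has integrable total mass, so $\E\|p_{s+T}*m_0-\rho\|_2\to0$ as $T\to\infty$. Also $\|\nabla p_u\|_2=Cu^{-(d+2)/4}$, so \eqref{eq:localtime} gives
\[
\E\|\Gamma\|_2\le C\sum_k(s+k)^{-(d+2)/4}\int_{J_k}b .
\]
By \eqref{eq:average}, $\Av\E\|\Gamma\|_2\le Cs^{-(d-2)/4}$. Combine these bounds with \eqref{eq:key} and Lemma \ref{lem:a1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decouple}]
The path of the body is $\F$-measurable, and the stopped system agrees with the true one on $\{\zeta>T\}$. By Lemma \ref{lem:poisson},
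\[
\Delta_s(T)\le C\big(\prob(\zeta\le T)+\E\sqrt{a_1}+\E\sqrt{a_2}\big).
\]
The result follows from \eqref{eq:zeta} and Lemmas \ref{lem:a1} and \ref{lem:a2}.
\end{proof}

\section{Minorization}\label{sec:minor}

Theorem \ref{thm:decouple} concerns a fictitious free flight, and says nothing about the regularity of the velocity. In this section we show that the true dynamics imitates the free flight with positive probability, and that one particle is then enough to randomize the velocity. We start with the second point.

\begin{lemma}\label{lem:steer}
For all $K,\eps>0$ there is $c=c(K,\eps)>0$ such that, for all $|v|\le K$ and all measurable $A$,
\[
(\delta_v\otimes\Pi)P^1(A)\ge c\,(\nu(A)-\eps).
\]
\end{lemma}

\begin{proof}
It suffices to show that if $|v_k|\le K$ and $(\delta_{v_k}\otimes\Pi)P^1(A_k)\to0$, then $\nu(A_k)\to0$. Set $\phi_k(v,z)=\Pi\{\eta:(v,\eta+\delta_z)\in A_k\}$. By the Mecke formula,
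\[
\nu\big(A_k\cap\{\eta(G_r)\ge1\}\big)\le\rho\int_{G_r}\nu[\phi_k(v,z)]\,dz\qquad\text{for every }r .
\]
So it is enough to prove that $\phi_k\to0$ locally in Lebesgue measure on $\R^d\times G$.

\emph{Reduction to one particle.} Fix $K'$ and let
\[
u(z)=\prob\big(|z+B_t|>1+K't\text{ for all }t\le1\big),\qquad\Theta(\eta)=\prod_{z\in\eta}u(z).
\]
The function $u$ is positive on $G$ and $1-u$ is integrable, so $\Theta>0$ almost surely under $\Pi$. Take a deterministic path of the body with speed at most $K'$, and a free gas started from $\Pi$. On the event that no particle touches during $[0,1]$, the configuration at time $1$, seen from the body, has a sub-probability law which is at least $\Theta\,\Pi$. This follows by reversing time in the stationary free gas on $\R^d$.

Let $\tilde\phi_k(v,z)=\int\mathbf 1_{A_k}(v,\eta+\delta_z)\Theta(\eta)\Pi(d\eta)$. Restrict to the event that exactly one particle touches, and use (P) and the Mecke formula. This gives
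\[
(\delta_{v_k}\otimes\Pi)P^1(A_k)\ge\rho\int_G\E_{v_k,z}\Big[\tilde\phi_k(V_1,Z_1);\ L_1>0,\ \sup_{[0,1]}|V|\le K'\Big]dz ,
\]
where $\E_{v,z}$ refers to the system with a single particle $Z=X-S$ started at $z$. Since $\phi_k\le\delta^{-1}\tilde\phi_k+\Pi(\Theta<\delta)$ for every $\delta>0$, the integral over $z\in G_2$ still tends to zero when $\tilde\phi_k$ is replaced by $\phi_k$.

Let $\mathbb Q$ be the law under which $Z$ is a reflected Brownian motion in $\overline G$, started uniformly on $G_2$ and independent of $W$, while $V$ is still given by its equation in \eqref{eq:system}. By Girsanov's theorem, until $|V|$ exceeds $K'$ the density of $\mathbb Q$ with respect to the true law has second moment at most $e^{K'^2}$. Moreover $\mathbb Q(\sup|V|>K')\to0$ as $K'\to\infty$, uniformly in $k$. Hence
\begin{equation}\label{eq:Q}
\E_{\mathbb Q}\big[\phi_k(e^{-\gamma}v_k+U-\Lambda,\,Z_1);\ L_1>0\big]\longrightarrow0,\qquad\Lambda=\int_0^1e^{-\gamma(1-t)}\n(Z_t)\,dL_t ,
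\end{equation}
where $U$ is a possibly degenerate Gaussian vector, independent of $Z$, whose law does not depend on $k$.

\emph{The law of $(\Lambda,Z_1)$.} We claim that on $\{L_1>0\}$ this law charges every subset of $\R^d\times G$ of positive Lebesgue measure. Restrict to paths that touch only during $I_1=[\frac15,\frac25]$ and $I_2=[\frac35,\frac45]$. The killed heat kernel of $G$ is strictly positive. So on this event the law of $(Z|_{I_1},Z|_{I_2},Z_1)$ is equivalent to a product measure. Its first two factors are laws of reflected Brownian motions with rotation invariant initial densities, and its third is Lebesgue measure on $G$.

Under the product measure $\Lambda=\Lambda_1+\Lambda_2$, with independent and rotation invariant summands. Each $|\Lambda_i|$ has full support in $[0,\infty)$. Indeed, an input that moves radially inwards can produce any given value, the Skorohod map is continuous, and Wiener measure has full support. The sum of independent uniform vectors on spheres of radii $r_1,r_2>0$ has a density which is positive on $\{|r_1-r_2|<|x|<r_1+r_2\}$. This proves the claim.

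It follows that on $\{L_1>0\}$ the law of $(U-\Lambda,Z_1)$ has an absolutely continuous part with almost everywhere positive density. The $v_k$ are bounded, so \eqref{eq:Q} implies that $\phi_k\to0$ locally in measure.
\end{proof}

\begin{theorem}\label{thm:lower}
For every $\eps>0$ there is $c=c(\eps)>0$ such that, for every $\mu_0\ll\nu$,
\[
\Av\nu\big[(c-f_t)^+\big]\le c\,\eps .
\]
\end{theorem}

\begin{proof}
Since $P^t$ is a contraction on $L^1(\nu)$, it is enough to treat local $f_0$, with a constant $c$ that does not depend on $f_0$. Given $T$, let $(S'_t,V'_t)_{t\ge0}$ start from $(S_T,V_T)$ and follow the equations of the body after time $T$ with the collision term omitted. Then $|V'_s|$ is bounded by $|V_T|+|g|/\gamma$ plus the norm of a centered Gaussian vector with covariance at most $\sigma^2I/(2\gamma)$. By \eqref{eq:b} we can choose $K$ such that
\[
\Av\prob(|V'_s|>K)\le\eps\qquad\text{for all }s .
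\]
Let $c_2=c(K,\eps)$ be as in Lemma \ref{lem:steer}, let $c_0=e^{-\rho|\Ball_1|}$, and set $\eps'=c_0c_2\eps$. By Theorem \ref{thm:decouple} we can fix $s$ with $\Av\Delta_s\le\eps'$.

Let $\eta'$ be the configuration $\xi^s_T$ seen from $S'_s$, where the free flight uses the increments of the $B^i$ on $[T,T+s]$. Extend functions of the state by zero to configurations having a point in $\Ball_1$. We claim that there are $c_1>0$ and a function $e_1$ with $\Av e_1\le\eps'$ such that, for all measurable $0\le\phi\le1$,
\begin{equation}\label{eq:imitate}
\mu_{T+s}[\phi]\ge c_1\big(\E\,\phi(V'_s,\eta')-e_1(T)\big).
\end{equation}
If no free path meets the ball centered at $S'$ during the flight, then $Y_{T+s}=(V'_s,\eta')$. Condition on the past up to time $T$, on $S'$, and on the endpoints of the free paths. The probability of this event is then $\prod_i\alpha_i$, where $\alpha_i$ is the probability that the $i$th Brownian bridge avoids the moving ball. Using \eqref{eq:b} and \eqref{eq:counts}, we choose $K'$, $r$, $n$, $r'$ and $\delta$, in this order, so that the following hold outside an event whose probability $e_1(T)$ satisfies $\Av e_1\le\eps'$.
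\begin{enumerate}
\item[(i)] The speed of $S'$ is at most $K'$ on $[0,s]$.
\item[(ii)] The sum of $1-\alpha_i$ over particles starting farther than $r$ from $S_T$ is at most $1/2$. This is possible because, on (i), the mean of this sum is at most the expected number of those particles whose free paths come within distance $1+sK'$ of $S_T$.
\item[(iii)] There are at most $n$ other particles. Each of them ends within distance $r'$ of $S_T$, and starts and ends at distance at least $\delta$ from the surface of the ball.
\end{enumerate}
If $\phi(V'_s,\eta')\neq0$, the particles in (iii) end outside the ball. The endpoints of each can then be joined by a path of bounded speed that stays at distance at least $\delta$ from the moving ball. By the Cameron--Martin theorem, the bridge stays within $\delta/2$ of that path with probability at least some $\alpha=\alpha(s,K',r,r',\delta)>0$. So \eqref{eq:imitate} holds with $c_1=\alpha^n/2$.

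The path $S'$ depends only on $S_T$, $V_T$ and the increments of $W$ after $T$. Also $\Pi_0$ is translation invariant and gives probability $c_0$ to $\Ball_1$ being empty. Hence
\[
\E\,\phi(V'_s,\eta')\ge c_0\,\E\int\phi(V'_s,\eta)\,\Pi(d\eta)-\Delta_s(T).
\]
Take $\phi=P^1\mathbf 1_A$ and apply Lemma \ref{lem:steer}. With $c=c_0c_1c_2$ we get, for every $A$,
\[
\mu_{T+s+1}(A)\ge c\big(\nu(A)-e(T)\big),\qquad e(T)=\eps+\prob(|V'_s|>K)+\frac{\Delta_s(T)+e_1(T)}{c_0c_2}.
\]
Choosing $A=\{f_{T+s+1}<c\}$ gives $\nu[(c-f_{T+s+1})^+]\le c\,e(T)$. Since $\Av e\le4\eps$ and $\eps$ is arbitrary, the theorem follows.
\end{proof}

\section{The stationary measure and the law of large numbers}\label{sec:steady}

\begin{proof}[Proof of Theorem \ref{thm:steady}]
We first show that the initial law is forgotten. Apply Theorem \ref{thm:lower} with $\eps=1/4$ to two initial densities $f_0,f_0'$. There is a time $t$ with $\nu[(c-f_t)^+]+\nu[(c-f_t')^+]\le3c/4$, and then $\nu[f_t\wedge f_t']\ge c/4$. Any $h\in L^1(\nu)$ with mean zero is a multiple of a difference of two densities with disjoint supports. Its evolution $h_t$ therefore satisfies
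\[
\lim_{t\to\infty}\|h_t\|_{L^1(\nu)}\le(1-c/4)\|h\|_{L^1(\nu)} .
\]
Applying this to $h_u$ and letting $u\to\infty$ shows that the limit is zero.

It remains to find a stationary distribution equivalent to $\nu$. Let $\mathsf m$ be a limit point of $T^{-1}\int_0^T\nu P^t\,dt$, as $T\to\infty$, in the weak-$*$ topology of $L^\infty(\nu)^*$. It is a finitely additive probability which vanishes on $\nu$-null sets and is invariant under every $P^t$. By Theorem \ref{thm:lower},
\begin{equation}\label{eq:m}
\mathsf m(A)\ge c(\eps)\big(\nu(A)-\eps\big)\qquad\text{for all }A\text{ and all }\eps>0 .
\end{equation}
By the Yosida--Hewitt theorem \cite{YH}, $\mathsf m=\mathsf m_c+\mathsf m_p$. Here $\mathsf m_c$ is the largest countably additive measure below $\mathsf m$, and $\mathsf m_p$ vanishes on sets of $\nu$-measure arbitrarily close to one. Any $A$ with $\nu(A)>0$ thus contains a set $A'$ with $\nu(A')>0$ and $\mathsf m_p(A')=0$. Then $\mathsf m_c(A)\ge\mathsf m(A')>0$ by \eqref{eq:m}. So $\mathsf m_c$ is equivalent to $\nu$.

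The measure $\mathsf m_cP^t$ is countably additive and lies below $\mathsf mP^t=\mathsf m$, so it lies below $\mathsf m_c$. The two have the same mass, so they are equal. Normalizing $\mathsf m_c$ gives $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lln}]
By \eqref{eq:b}, Theorem \ref{thm:steady} and Fatou's lemma, $\pi[|v|^2]<\infty$. The uniqueness in Theorem \ref{thm:steady} implies that $\pi$ is ergodic. The ergodic theorem gives $S_t/t\to\bar v(g)$ almost surely from $\pi$-almost every state, hence from $\nu$-almost every state. By uniqueness, $\pi$ is invariant under all orthogonal maps that fix $g$. So $\bar v(g)$ is a multiple of $g$.

Now take $\mu_0=\nu$. By \eqref{eq:b}, $S_T/T$ is bounded in $L^2$ for large $T$, and therefore
\begin{equation}\label{eq:mean}
\E S_T/T\longrightarrow\bar v(g).
\end{equation}
The entropy inequality and \eqref{eq:entropy} give $\E|V_T|^2\le C(1+H(\mu_T|\nu))=O(T)$. Suppose that $g\cdot\bar v(g)\le0$. Then \eqref{eq:entropy} gives $\Av\En_1(\sqrt{f_t})\le(\gamma+\sigma^2)d/4$. Take expectations in \eqref{eq:momentum}, divide by $T$ and use \eqref{eq:localtime}. We get
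\[
|g|\le|g-\gamma\bar v(g)|\le C_0(1+\gamma+\sigma^2).\qedhere
\]
\end{proof}

\section{Linear response}\label{sec:response}

In this section $\sigma^2=\gamma$ and $\mu_0=\nu$, and a subscript on $\E$ indicates the force. Fix a unit vector $e$. We will show that $\E_{\lambda e}[e\cdot S_T]/(\lambda T)$ converges as $\lambda\downarrow0$ and $T\to\infty$ jointly. The two iterated limits are the two sides of the Einstein relation.

For $R\ge2$, let $\psi^R$ be the conditional expectation of $\psi$ under $\nu$, given $v$ and the particles in $G_R$. Let $\mathcal H_R$ be the Hilbert space of functions of these variables with norm
\[
\|\psi\|_R^2=\nu\big[\psi^2+|\nabla_v\psi|^2\big]+\int_{G_R}\nu\big[(D_z\psi)^2+|\nabla_zD_z\psi|^2\big]dz .
\]
Let $\mathcal C$ be the set of test functions $\phi=\chi(v)\prod_{z\in\eta}(1+h(z))$, where $\chi,h\in C_c^\infty(\R^d)$ and $-\frac12\le h\le0$. We always take $R$ so large that $h$ is supported in the interior of $\Ball_R$. Write $\T\phi=\sum_i\nabla_i\phi$, and let $\En(\cdot,\cdot)$ be the bilinear form of $\En$. Define
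\[
\Bi(\phi,\psi)=\En(\phi,\psi)+\nu[\psi\;v\cdot\T\phi]+\frac\rho2\int_{\partial G}\nu\big[(\psi\,\nabla_v\phi)(v,\eta+\delta_z)\big]\cdot\n(z)\,dA(z).
\]
The value depends on $\psi$ only through $\psi^R$. By the Mecke formula, the trace inequality on $G_R$ and Gaussian integration by parts,
\begin{equation}\label{eq:Bbound}
|\Bi(\phi,\psi)|\le C_{\phi,R}\|\psi\|_R,\qquad|\Bi(\phi,\psi^2)|+\nu[(1+|v|)\psi^2]\le C_{\phi,R}\|\psi\|_R^2 .
\end{equation}
The following identities are proved in Appendix \ref{sec:app}.

\begin{lemma}\label{lem:weak}
Let $\bar f=T^{-1}\int_0^Tf_t\,dt$. For $\phi\in\mathcal C$,
\begin{equation}\label{eq:weak}
\frac{\mu_T[\phi]-\nu[\phi]}{T}=-\Bi(\phi,\bar f^R)+g\cdot\nu[\bar f^R\,\nabla_v\phi].
\end{equation}
Moreover,
\begin{equation}\label{eq:GK}
\lim_{\lambda\to0}\lambda^{-1}\,\E_{\lambda e}[e\cdot S_T]=\E_0(e\cdot S_T)^2 .
\end{equation}
\end{lemma}

When $g=0$, \eqref{eq:entropy2} shows that $\nu$ is stationary. So \eqref{eq:weak} gives $\Bi(\phi,1)=0$.

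Let $f$ be any density and $u=\sqrt{f^R}$. The maps $(x,y)\mapsto(\sqrt x-\sqrt y)^2$ and $(x,y)\mapsto|y|^2/x$ are convex. By Jensen's inequality and Lemma \ref{lem:sobolev},
\begin{equation}\label{eq:local1}
\mathcal Q_R(u):=\nu[|\nabla_vu|^2]+\int_{G_R}\nu\Big[\frac{(D_zu)^2}{|z|^2}+|\nabla_zD_zu|^2\Big]dz\le C\,\En(\sqrt f),
\end{equation}
with $C$ independent of $R$. Since $\nu[u^2]=1$, we have $\nu[(u-1)^2]\le2\operatorname{Var}_\nu(u)$. The Gaussian and Poisson Poincar\'e inequalities then give
\begin{equation}\label{eq:local2}
\|u-1\|_R^2\le C_R\,\En(\sqrt f).
\end{equation}

A \emph{response} is a family of functions $\psi^R\in\mathcal H_R$, $R=2,3,\dots$, of mean zero, which is consistent under conditional expectation, satisfies $\sup_R\mathcal Q_R(\psi^R)<\infty$, and solves
\begin{equation}\label{eq:response}
\Bi(\phi,\psi^R)=e\cdot\nu[\nabla_v\phi]\qquad\text{for all }\phi\in\mathcal C .
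\end{equation}

\begin{lemma}\label{lem:compact}
Let $\lambda_k\downarrow0$ and $T_k\to\infty$. There are a response and a subsequence along which
\[
\frac{\E_{\lambda_ke}[e\cdot S_{T_k}]}{\lambda_kT_k}\longrightarrow\nu[(e\cdot v)\,\psi^R].
\]
\end{lemma}

\begin{proof}
For $g=\lambda e$, Gaussian integration by parts gives
\[
|\E S_T|/T=|\nu[v\bar f]|\le\big(2\En(\sqrt{\bar f})/\gamma\big)^{1/2}.
\]
By \eqref{eq:entropy2} and convexity, it follows that $\En(\sqrt{\bar f})\le\lambda^2/(2\gamma)$ and $H(\mu_T|\nu)\le2\lambda^2T/\gamma$.

Let $\bar f_k$ correspond to $(\lambda_k,T_k)$, and set $\psi^R_k=2\big((\bar f_k^R)^{1/2}-1\big)/\lambda_k$. By \eqref{eq:local2} this sequence is bounded in $\mathcal H_R$. Along a subsequence it has a weak limit $\psi^R$ for every $R$, and $\mathcal Q_R(\psi^R)\le C$ by \eqref{eq:local1}. We have
\[
\frac{\bar f^R_k-1}{\lambda_k}=\psi^R_k+\frac{\lambda_k}4(\psi^R_k)^2 ,
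\]
and by \eqref{eq:Bbound} the last term is negligible in $L^1((1+|v|)\nu)$ and in $\Bi(\phi,\cdot)$. Hence the $\psi^R$ have mean zero and are consistent, and the stated convergence holds. Finally, divide \eqref{eq:weak} by $\lambda_k$. By Pinsker's inequality its left side becomes $O(T_k^{-1/2})$, so the limit is \eqref{eq:response}.
\end{proof}

\begin{lemma}\label{lem:unique}
There is only one response, and $\kappa=\nu[(e\cdot v)\psi^R]$ satisfies $0<\kappa<1/\gamma$.
\end{lemma}

\begin{proof}
Expand a response in Poisson chaos. By consistency, its kernels
\[
\psi_n(v;z_1,\dots,z_n)=\Pi[D_{z_1}\cdots D_{z_n}\psi^R]
\]
do not depend on $R$ once $z_1,\dots,z_n\in G_R$. We identify the response with the sequence $\psi=(\psi_n)_{n\ge0}$, and write $\psi_{(n)}$ for its component of degree $n$. With the Gaussian integration in $v$ understood, the bound on $\mathcal Q_R$ gives
\[
\En(\psi):=\sum_n\frac{\rho^n}{n!}\int_{G^n}\Big(\frac n2|\nabla_{z_1}\psi_n|^2+\frac\gamma2|\nabla_v\psi_n|^2\Big)<\infty,\qquad\int_{G^n}\frac{\psi_n^2}{|z_1|^2}<\infty\quad(n\ge1).
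\]
The second bound allows us to cut off $\psi_n$ at large $|z_i|$ with a small error in energy. After smoothing and polarization, $\psi_n$ is therefore a limit in energy of linear combinations of kernels $\chi(v)h^{\otimes n}$ with $\chi,h\in C_c^\infty(\R^d)$. Call the corresponding functions \emph{polynomials}.

Equation \eqref{eq:response} holds for polynomials $\phi$. To see this, apply it to $\chi(v)e^{-t\rho\int_Gh}\prod(1+th(z))$ for $0\le t\le1$. Both sides are entire in $t$. Comparing Taylor coefficients gives \eqref{eq:response} for the kernels $\chi h^{\otimes n}$ with $-\frac12\le h\le0$, and polarization removes the restriction on $h$.

For a smooth local vector field $\Theta$, the Mecke formula and the divergence theorem give
\[
\nu[\T\cdot\Theta]=-\rho\int_{\partial G}\nu[\Theta(v,\eta+\delta_z)]\cdot\n(z)\,dA .
\]
Apply this to $\Theta=\psi\nabla_v\phi$, and integrate by parts in $v$. For polynomials $\phi$ and $\psi$ we obtain
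\begin{equation}\label{eq:antisym}
\Bi(\phi,\psi)=\En(\phi,\psi)+\tfrac12\nu[\nabla_v\psi\cdot\T\phi]-\tfrac12\nu[\T\psi\cdot\nabla_v\phi].
\end{equation}
On functions of degree $n$ we have $\T=\T_0+\T_-$. Here $\T_0$ preserves the degree and acts on kernels by $\sum_{i\le n}\nabla_{z_i}$, while $\T_-\psi=-\rho\int_{\partial G}\n(z)D_z\psi\,dA$ lowers the degree by one. By the Cauchy--Schwarz inequality and Lemma \ref{lem:sobolev},
\[
\nu[|\T_0\psi|^2]\le2n\,\En(\psi),\qquad\nu[|\T_-\psi|^2]\le C\,\En(\psi),
\]
with $C$ independent of $n$.

Thus \eqref{eq:antisym} extends by continuity in energy to all pairs of finite degree. The extended form satisfies $\Bi(\phi,\phi)=\En(\phi)$, and it couples only degrees that differ by at most one. By density and \eqref{eq:Bbound}, it agrees with the original form when $\phi$ is a polynomial. We may therefore take $\phi=\psi_{(0)}+\dots+\psi_{(n)}$ in \eqref{eq:response}, which yields
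\[
\sum_{j\le n}\En(\psi_{(j)})-\tfrac12\nu[\T_-\psi_{(n+1)}\cdot\nabla_v\psi_{(n)}]=e\cdot\nu[\nabla_v\psi_0]=2\kappa .
\]
The cross term is at most $C(\En(\psi_{(n)})+\En(\psi_{(n+1)}))$ in absolute value, which tends to zero. Hence $\En(\psi)=2\kappa$. The difference of two responses solves \eqref{eq:response} with right side zero, so the same argument shows that it has zero energy. By \eqref{eq:local1}, applied as in the derivation of \eqref{eq:local2}, or directly from the integrability of $\psi_n^2/|z_1|^2$ and the mean zero condition, it vanishes.

The right side of \eqref{eq:response} is not identically zero, so $\psi\ne0$ and $\kappa>0$. Next,
\[
2\kappa=\En(\psi)\ge\tfrac\gamma2|\nu[\nabla_v\psi_0]|^2\ge2\gamma\kappa^2 .
\]
Thus $\kappa\le1/\gamma$, with equality only if $\psi=2e\cdot v/\gamma$. For this $\psi$ and $\phi=\langle\eta,h\rangle$, formula \eqref{eq:antisym} gives $\Bi(\phi,\psi)=\gamma^{-1}\rho\,e\cdot\int_G\nabla h$. This is nonzero for suitable $h$, whereas $\nabla_v\phi=0$. So $\kappa<1/\gamma$.
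\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:einstein}]
By Lemmas \ref{lem:compact} and \ref{lem:unique}, for every $\delta>0$ there are $\lambda_0$ and $T_0$ such that
\[
\Big|\frac{\E_{\lambda e}[e\cdot S_T]}{\lambda T}-\kappa\Big|\le\delta\qquad\text{for }0<\lambda<\lambda_0,\ T>T_0 .
\]
By rotation invariance, $\kappa$, $\lambda_0$ and $T_0$ do not depend on $e$. Letting $\lambda\to0$ and using \eqref{eq:GK} shows that $\E_0(e\cdot S_T)^2/T\to\kappa$. So $\mathsf D$ exists and equals $\kappa/2$. Letting $T\to\infty$ instead, and using \eqref{eq:mean}, shows that $e\cdot\bar v(\lambda e)/\lambda\to\kappa$. Since $\bar v(g)$ is a multiple of $g$, this is the Einstein relation.

Finally, fix $g$ and suppose that $g\cdot\bar v(g)\le0$. By \eqref{eq:entropy2} and \eqref{eq:mean}, $\En(\sqrt{\bar f})\to0$ as $T\to\infty$. By \eqref{eq:local2} and \eqref{eq:Bbound}, $\bar f^R\to1$ in $L^1(\nu)$ and $\Bi(\phi,\bar f^R)\to0$. Then \eqref{eq:weak} gives $g\cdot\nu[\nabla_v\phi]=0$ for all $\phi\in\mathcal C$, which forces $g=0$.
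\end{proof}

\appendix
\section{Appendix: Approximation by smooth finite systems}\label{sec:app}

We replace reflection by a steep potential, as in \cite{bass}. Let $U:[0,\infty)\to[0,\infty)$ be smooth, non-increasing and constant near $0$, with $U'<0$ on $[\frac12,1)$ and $U=0$ on $[1,\infty)$. Put $U_\eps(z)=\eps^{-1}U(|z|)$ and $\sigma_\eps=\sigma\vee\eps$. On the torus of side $1/\eps$, consider
\begin{equation}\label{eq:smooth}
dZ^i=dB^i-V\,dt-\nabla U_\eps(Z^i)\,dt,\qquad dV=(g-\gamma V)\,dt+\sigma_\eps\,dW+\sum_i\nabla U_\eps(Z^i)\,dt .
\end{equation}
Let $\nu_\eps$ be the product of $\mathcal N(0,\frac12I)$ and the Poisson law of intensity $\rho e^{-2U_\eps}$ on the torus. Start \eqref{eq:smooth} from $f_0\nu_\eps$, where $f_0$ is local. Given the number of particles, this is a uniformly elliptic diffusion with smooth Lipschitz coefficients. Its generator is
\[
\sum_i\Big(\tfrac12\Delta_i-\nabla U_\eps(z_i)\cdot\nabla_i\Big)+\Big(\sum_i\nabla U_\eps(z_i)\cdot\nabla_v-v\cdot\T\Big)+\Big((g-\gamma v)\cdot\nabla_v+\tfrac{\sigma_\eps^2}2\Delta_v\Big).
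\]
In $L^2(\nu_\eps)$ the first part is symmetric, with Dirichlet form $\En_1$, and the second is antisymmetric.

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
Consider the usual entropy computation for \eqref{eq:smooth}. The first part of the generator contributes $-4\En_1(\sqrt{f_t})$ to the derivative of the relative entropy, and the second contributes nothing. If $p$ denotes the Lebesgue density, the third contributes
\[
\gamma d-\frac{\sigma_\eps^2}2\int\frac{|\nabla_vp|^2}{p}+2g\cdot\E V_t-2\gamma\,\E|V_t|^2+\sigma_\eps^2d .
\]
When $\sigma_\eps^2=\gamma$, this equals $2g\cdot\E V_t-2\gamma\,\nu_\eps[|\nabla_v\sqrt{f_t}|^2]$. So \eqref{eq:entropy} and \eqref{eq:entropy2} hold for \eqref{eq:smooth}, with $\nu_\eps$ and $\sigma_\eps$ in place of $\nu$ and $\sigma$. In particular $\E\int_0^T|V|^2$ is bounded uniformly in $\eps$, and the paths $S=\int V$ are tight.

\emph{Convergence.} Use the same $V_0$, $W$ and free paths for all $\eps$, keeping the particles that start in the fundamental cube. With probability tending to one, no particle starts in $\Ball_1$. Fix $r$. On the event $\sup_{[0,T]}|S|\le r$, only the finitely many particles whose free paths enter $\Ball_{r+1}$ interact with the body, apart from an event of vanishing probability due to the periodic images.

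For such a particle let $\ell^i=\int|\nabla U_\eps(Z^i)|\,dt$. As long as $|Z^i|>\frac12$, It\^o's formula gives $|Z^i|=y^i+\ell^i$. Here $y^i$ is $|Z^i_0|$ plus a Brownian motion plus the integral of $(d-1)/(2|Z^i|)-\n(Z^i)\cdot V$, so it is tight. The process $\ell^i$ is constant while $|Z^i|\ge1$, and its slope is at least $c_\delta/\eps$ while $\frac12\le|Z^i|\le1-\delta$. Tightness of $y^i$ therefore forces $\min|Z^i|\ge1-o(1)$ in probability. Consequently $\ell^i_t-\sup_{u\le t}(1-y^i_u)^+\to0$ uniformly, in probability.

Hence $(Z^i,\ell^i,V)$ is tight, and every limit point solves \eqref{eq:system}. The probability that $\sup|S|>r$ is small uniformly in $\eps$. By Lemma \ref{lem:construct}, the solution of \eqref{eq:system} is therefore global, and the approximations converge to it in law, jointly with $W$. Configurations are given the vague topology here.

\emph{Passage to the limit.} The term $\E S_T$ converges by the uniform $L^2$ bound. The terms on the left of \eqref{eq:entropy} and \eqref{eq:entropy2} are lower semicontinuous. For $\E|V_t|^2$ this is Fatou's lemma. For the entropy it follows from the variational formula, since $\nu_\eps\to\nu$ in total variation on bounded regions.

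For the energies, restrict the configuration to an annulus compactly contained in $G$. The energy of the square root of the marginal density is at most the full energy, by convexity. It is a sum of finite-dimensional Fisher informations, so it is lower semicontinuous under weak convergence. As the annulus increases to $G$, the square roots of the marginals of $f_t$ converge in $L^2(\nu)$, and so their gradients converge weakly. Fatou's lemma in $t$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:weak}]
For \eqref{eq:smooth}, It\^o's formula and integration by parts give
\[
\frac{\mu_T[\phi]-\nu_\eps[\phi]}T=-\En(\phi,\bar f)-\nu_\eps[\bar f\,v\cdot\T\phi]+\nu_\eps\Big[\bar f\sum_i\nabla U_\eps(z_i)\cdot\nabla_v\phi\Big]+g\cdot\nu_\eps[\bar f\,\nabla_v\phi].
\]
Let $\vartheta$ be smooth, supported in $\Ball_2$ and equal to $1$ near $\Ball_1$. By the Mecke formula and the identity $2e^{-2U_\eps}\nabla U_\eps=-\vartheta\nabla e^{-2U_\eps}$, the third term on the right equals
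\[
\frac\rho2\int e^{-2U_\eps(z)}\operatorname{div}_z\Big(\vartheta(z)\,\nu_\eps\big[(\bar f\,\nabla_v\phi)(v,\eta+\delta_z)\big]\Big)dz .
\]
Every term is now an integral of $\bar f$, or of one of its first derivatives, against a smooth local coefficient.

The integrals of $\bar f$ converge as $\eps\to0$. Indeed, their coefficients are $O(1+\eta(\Ball_R))$, and $\eta(\Ball_R)$ is uniformly integrable by the entropy bound. Derivatives in $v$ can be moved onto the coefficients. So can derivatives in a particle position $z$, after a smooth cutoff to $|z|>1+\delta/2$. By the Cauchy--Schwarz inequality and the energy bound, the remainder is at most a constant times the square root of the mean number of particles in $\Ball_{1+\delta}$. By \eqref{eq:counts} this is $O(\sqrt\delta)$ in the limit. So all terms converge, with $e^{-2U_\eps}$ replaced by $\mathbf 1_G$. The divergence theorem turns the last display into minus the boundary term of $\Bi$, which proves \eqref{eq:weak}.

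For \eqref{eq:GK}, note that $\nu_\eps$ is stationary for \eqref{eq:smooth} when $g=0$. Duhamel's formula and Gaussian integration by parts give
\[
\frac{d}{d\lambda}\Big|_{\lambda=0}\E_{\lambda e}[e\cdot V_t]=2\int_0^t\E_0[(e\cdot V_0)(e\cdot V_u)]\,du .
\]
Integrating over $t\le T$ gives \eqref{eq:GK} for \eqref{eq:smooth}. The force enters both systems only through $\sigma W_t+gt$. By Girsanov's theorem, the left side of \eqref{eq:GK} therefore equals $\sigma^{-1}\E_0[(e\cdot S_T)(e\cdot W_T)]$ in both. The identity
\[
\sigma^{-1}\E_0[(e\cdot S_T)(e\cdot W_T)]=\E_0(e\cdot S_T)^2
\]
passes to the limit $\eps\to0$, because each $V_t$ is Gaussian and so all moments of $S_T$ are bounded uniformly in $\eps$.
\end{proof}

\end{document}
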